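# Sharp limit theorems and efficient estimation for the local time of a sticky diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the approximation of local time at a sticky point from observations at the times $k/n$. For an arbitrary regular diffusion we give a necessary and sufficient condition for consistency. Under weak local assumptions we prove a stable functional central limit theorem for every normalizing sequence $u_n\to\infty$ with $u_n=o(n)$. When the stickiness is unknown, we show that the optimal rate is $n^{1/4}$, find the exact local minimax bound, and give an estimator that attains it.

## 1. Introduction

The local time at $0$ of a one-dimensional diffusion $X$ is classically approximated by

$$S^n_t=\frac{u_n}{n}\sum_{k=1}^{\lfloor nt\rfloor}g(u_nX_{k/n}),\qquad u_n\to\infty. \tag{1}$$

**Previous results.** For Itô diffusions with smooth coefficients, Jacod [6] proved consistency and central limit theorems. For non-sticky skew or oscillating thresholds and $u_n=\sqrt n$, see Lejay, Mordecki and Torres [10] and Mazzonetto [11].

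At a sticky point, Anagnostakis [1] proved consistency for $C^1$ volatility, $u_n=o(\sqrt n)$, and bounded integrable $g$ vanishing near $0$. The best result we know is due to Anagnostakis and Mazzonetto [2]. It gives consistency for all $u_n=o(n)$ and bounded integrable $g$ with $g(0)=0$, and it allows skewness and piecewise $C^1$ volatility. The same authors proved laws of large numbers for crossing counts [3]. Both [2] and [3] leave the rate of convergence at a sticky point as an open question.

**New results.**

1. We characterize consistency for every regular diffusion with a sticky point, with no smoothness assumption (Theorem 1). For (1), the condition $u_n=o(n)$ is necessary, and a Poisson-type limit appears when $u_n/n$ has a finite positive limit (Corollary 2).
2. We answer the open question on rates. Theorem 3 gives the rate and limit law of (1) for every $u_n=o(n)$. It does the same for the occupation statistic and the stickiness estimator of [1].
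3. We prove local asymptotic mixed normality in the stickiness parameter and an exact minimax bound for estimating local time (Theorem 4). Counting departures from $0$ attains the bound. The best statistic of the form (1) has asymptotic efficiency about $76\%$.

The proofs decompose the path into excursions from $0$. Stickiness makes the position of an excursion relative to the sampling grid asymptotically uniform, so all limits can be computed under Itô's measure. The method does not apply at non-sticky points.

## 2. Results

Let $X$ be a conservative diffusion on an interval $J\ni0$. We assume it is regular: from any point of $J$, it hits any other with positive probability. Let $s$ be its scale function, with $s(0)=0$, and $m$ its speed measure, normalized so that the generator is $\frac12\frac{d}{dm}\frac{d}{ds}$. Throughout, $0$ is sticky:

$$\kappa:=m(\{0\})>0,\qquad L_t:=\frac1\kappa\int_0^t\mathbf 1_{\{X_r=0\}}\,dr .$$

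Thus $L$ is the local time at $0$ relative to $m$. Write $m(f)=\int f\,dm$ and

$$S^n_t(f)=\frac1n\sum_{k=1}^{\lfloor nt\rfloor}f(X_{k/n}),\qquad O^n_t=S^n_t(\mathbf 1_{\{0\}}).$$

Fix a compact neighbourhood $K$ of $0$ in $J$. Let $W$ be a standard Brownian motion independent of $X$. We write $Z^n\Rightarrow Z$ for stable convergence: $E[V\varphi(Z^n)]\to E[V\varphi(Z)]$ for bounded continuous $\varphi$ and bounded $\sigma(X)$-measurable $V$. Processes are viewed in Skorokhod space.

### 2.1 Consistency

Let $f_n:J\to\mathbb R$ be Borel with $f_n(0)=0$. Assume that, for every compact $K'\subset J$ and $\varepsilon>0$,

$$\sup_n\int_{K'}|f_n|\,dm<\infty,\qquad \int_{K'\setminus(-\varepsilon,\varepsilon)}|f_n|\,dm\to0. \tag{2}$$

Put $S^n=S^n(f_n)$ and $\Psi_n(z)=n\int_K(e^{izf_n/n}-1)\,dm$.

**Theorem 1.** *Let $x\in J$.*

*(a) For $0=t_0<\dots<t_p$, real $z_j$, and bounded $\sigma(X)$-measurable $V$,*

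$$E_x\Big[Ve^{i\sum_jz_j(S^n_{t_j}-S^n_{t_{j-1}})}\Big]-E_x\Big[Ve^{\sum_j\Psi_n(z_j)(L_{t_j}-L_{t_{j-1}})}\Big]\to0 .$$

*(b) Let $c\in\mathbb R$. Then $S^n_t\to cL_t$ in $P_x$-probability for every $t$ if and only if $\Psi_n(z)\to icz$ for every $z$.*

*(c) If $f_n\ge0$ and $\int_Kf_n\,dm\to c$, the conditions in (b) are equivalent to*

$$\int_Kf_n\mathbf 1_{\{f_n>\varepsilon n\}}\,dm\to0\quad\text{for every }\varepsilon>0,$$

*and the convergence is then locally uniform in time.*

For the statistic (1), that is, for $f_n(x)=u_ng(u_nx)$, we use the following hypothesis.

**(H1)** $m=\kappa\delta_0+w(x)\,dx$, with $w$ bounded on compact subsets of $J$. As $x\to0\pm$, we have $w(x)\to w_\pm\in(0,\infty)$ and $s(x)/x\to s_\pm\in(0,\infty)$.

Put $\sigma_\pm=(s_\pm w_\pm)^{-1/2}$, $w_0(x)=w_\pm$ for $\pm x>0$, and $c(g)=\int gw_0\,dx$. If $0$ is an endpoint of $J$, all terms from the missing side are dropped.

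**Corollary 2.** *Assume (H1), $g\in L^1(\mathbb R)$, $g(0)=0$ and $u_n\to\infty$.*

*(a) If $u_n/n\to0$, then $S^n\to c(g)L$ locally uniformly in probability.*

*(b) If $u_n/n\to a\in(0,\infty)$, the finite-dimensional marginals of $S^n$ converge stably to those of $(\Pi_{L_t})_{t\ge0}$. Here $\Pi$ is a Lévy process independent of $X$, with*

$$\log Ee^{iz\Pi_1}=a^{-1}\int(e^{izag(x)}-1)\,w_0(x)\,dx.$$

*(c) If $u_n/n\to\infty$, then $S^n\to0$ locally uniformly in probability.*

*In particular, when $c(g)\ne0$, we have $S^n\to c(g)L$ if and only if $u_n=o(n)$.*

### 2.2 Central limit theorems

Put $\bar g(x)=\int_{|y|>x}|g(y)|\,dy$. Call $g$ *admissible* if

$$g\in L^1\cap L^2,\qquad g(0)=0,\qquad \int g^2w_0\,dx>0,\qquad \bar g\in L^2(0,\infty).$$

The last condition holds if $\int|x|^{1/2}|g(x)|\,dx<\infty$. With $\hat g_\pm(\xi)=\int_0^\infty g(\pm x)\sin(\xi x)\,dx$, define

$$v_n=\frac{u_n}{n}\sum_\pm\frac{2w_\pm}{\pi}\int_0^\infty\hat g_\pm(\xi)^2\coth\Big(\frac{\sigma_\pm^2\xi^2u_n^2}{4n}\Big)\,d\xi. \tag{3}$$

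Plancherel's theorem and $\max(1,1/x)\le\coth x\le1+1/x$ give

$$\max\Big(\frac{Au_n}{n},\frac B{u_n}\Big)\le v_n\le\frac{Au_n}{n}+\frac B{u_n}, \tag{4}$$

with the positive constants

$$A=\int g^2w_0\,dx,\qquad B=4\sum_\pm\frac{w_\pm}{\sigma_\pm^2}\int_0^\infty\Big(\int_x^\infty g(\pm y)\,dy\Big)^2dx .$$

So $v_n\sim B/u_n$ if $u_n\ll\sqrt n$, and $v_n\sim Au_n/n$ if $u_n\gg\sqrt n$. The smallest order, $n^{-1/2}$, occurs when $u_n\asymp\sqrt n$.

A second hypothesis serves only to remove bias.

**(H2)** There is $\omega\in L^2(0,1)$ such that $|w(x)-w_0(x)|\le\int_0^{|x|}\omega(y)\,dy$ for all small $x\neq0$.

Let $\{x\}$ denote the fractional part of $x$, and put

$$D=\sqrt{2/\pi}\,(w_+\sigma_++w_-\sigma_-),\qquad v_*=\frac D4\int_0^\infty\{x\}(1-\{x\})\,x^{-3/2}\,dx .$$

**Theorem 3.** *Assume (H1). Let $g$ be admissible, $u_n\to\infty$ and $u_n=o(n)$. The following hold under every $P_x$.*

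*(a) With $c_n=\int_Kf_n\,dm$,*

$$v_n^{-1/2}\,(S^n_t-c_nL_t)_{t\ge0}\Rightarrow(W_{L_t})_{t\ge0}.$$

*Under (H2), $c_n$ can be replaced by $c(g)$.*

*(b) $n^{3/4}(O^n_t-\kappa L_t)_{t\ge0}\Rightarrow(\sqrt{v_*}\,W_{L_t})_{t\ge0}$.*

*(c) Assume also (H2) and $c(g)\ne0$. Fix $T>0$ and let $\hat\kappa_n=c(g)O^n_T/S^n_T$. Conditionally on $\{L_T>0\}$,*

$$v_n^{-1/2}(\hat\kappa_n-\kappa)\Rightarrow\frac{\kappa\,W_1}{c(g)\sqrt{L_T}} .$$

**Comparison with [1, 2].** Consider an Itô diffusion with positive $C^1$ volatility $\sigma$, drift in $L^2_{\rm loc}$, and stickiness $\rho$ as in [1]. It satisfies (H1) and (H2). With $s'(0)=1$, the process $L$ is the semimartingale local time, $\kappa=\rho/2$, and $c(g)=\sigma(0)^{-2}\int g$. (This agrees with [2]; the factor is printed as $\sigma(0)^{-1}$ in [1].)

By the assumptions of [2], each sticky process treated there has a law locally equivalent to that of a diffusion satisfying (H1) and (H2). Stable convergence survives such a change of measure, so Corollary 2 and Theorem 3 apply to all of them. Those papers sum over $0\le k<\lfloor nt\rfloor$. For bounded $g$ and $u_n=o(n)$, this changes (1) by $O(u_n/n)=o(\sqrt{v_n})$.

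### 2.3 Optimality

Assume (H1) and $X_0=0$. Regard $s$ and $w$ as known and $\beta=1/\kappa$ as unknown, and write $P^\beta$ for the law of $X$. The observations are $(X_{k/n})_{k\le nT}$.

Let $N$ be the Itô excursion measure associated with $L$, and $\zeta$ the excursion length. The measure $N$ does not depend on $\beta$. Put

$$D_n=N(\zeta\wedge n^{-1}),\qquad \delta_n=(nD_n)^{-1/2},\qquad \Lambda^n_t=\delta_n^2\sum_{k=1}^{\lfloor nt\rfloor}\mathbf 1_{\{X_{(k-1)/n}=0,\ X_{k/n}\ne0\}} .$$

Lemma 9 shows that $\delta_n^2\sim1/(D\sqrt n)$. For sticky Brownian motion, $\delta_n^2=\sqrt{\pi/(8n)}$ exactly, and consistency of $\Lambda^n$ is proved in [3].

**Theorem 4.** *(a) $\delta_n^{-1}(\Lambda^n_t-L_t)_{t\ge0}\Rightarrow(W_{L_t})_{t\ge0}$.*

*(b) Let $\ell_n(\vartheta)$ be the likelihood ratio of the observations under $P^{\beta(1+\vartheta\delta_n)}$ against $P^\beta$. Put $\Gamma_n=\beta O^n_T$ and $\Delta_n=(\Lambda^n_T-\Gamma_n)/\delta_n$. Under $P^\beta$, for every bounded sequence $\vartheta_n$,*

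$$\log\ell_n(\vartheta_n)=\vartheta_n\Delta_n-\tfrac12\vartheta_n^2\Gamma_n+o_P(1),\qquad(\Delta_n,\Gamma_n)\Rightarrow(W_{L_T},L_T).$$

*(c) For any measurable functions $\hat L_n$ of the observations and any $y>0$,*

$$\lim_{R\to\infty}\limsup_{n\to\infty}\inf_{|\vartheta|\le R}P^{\beta(1+\vartheta\delta_n)}\big(|\hat L_n-L_T|\le y\delta_n\big)\le P^\beta\big(|W_{L_T}|\le y\big).$$

*Equality holds for $\hat L_n=\Lambda^n_T$.*

*(d) For every admissible $g$ with $c(g)=1$ and every $u_n$,*

$$v_n\ge\frac1{e_*D\sqrt n},\qquad e_*=\sqrt{\frac2\pi}\int_0^\infty\frac{\tanh(\xi^2/4)}{\xi^2}\,d\xi<1 .$$

*Equality holds for $u_n=\sqrt n$ and a suitable bounded $g$.*

Numerically, $e_*\approx0.760$. The estimator $\hat\beta_n=\Lambda^n_T/O^n_T$ satisfies $\delta_n^{-1}(\hat\beta_n/\beta-1)=\Delta_n/\Gamma_n$. By (b), it is therefore efficient in the usual sense for locally asymptotically mixed normal models [8]. The bound (c) needs $\kappa$ to be unknown: otherwise Theorem 3(b) gives the rate $n^{3/4}$.

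## 3. Averaging over the sampling grid

From now on $h=1/n$. In this section $X_0=0$, and (H1) is not used.

We use the following facts from Itô's excursion theory [13, Ch. VI]. The process $X$ is a function of a Poisson point process $(e_a)_{a>0}$ with intensity $da\otimes N$, where $0<N(\zeta\wedge1)<\infty$. The inverse of $L$ is

$$\tau_a=\kappa a+\sum_{b\le a}\zeta(e_b).$$

The excursion $e_a$ starts at $\tau_{a-}$, provided that time is finite. Infinite lengths are allowed, and excursions are extended by $0$ outside $(0,\zeta)$.

Let $\gamma$ run over the starting times of the excursions, and let $e^\gamma$ be the excursion starting at $\gamma$. For $F\ge0$, the compensation formula reads

$$E_0\sum_\gamma F(\gamma,e^\gamma)=\frac1\kappa\int_0^\infty P_0(X_r=0)\,N(F(r,\cdot))\,dr\le\frac1\kappa\int_0^\infty N(F(r,\cdot))\,dr. \tag{5}$$

For $F$ that is $h$-periodic in $r$, define $N_n(F)=n\int_0^hN(F(r,\cdot))\,dr$. For such $F\ge0$, (5) gives

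$$E_0\sum_{\gamma\le T}F(\gamma,e^\gamma)\le\frac{T+1}\kappa\,N_n(F). \tag{6}$$

Note that $D_n\to0$, and that $h\le D_n/D_1$ because $nD_n=N(n\zeta\wedge1)$. Let $\mathcal Z=\{r:X_r=0\}$.

**Lemma 5.** *Let $\nu$ be an $h$-periodic, locally finite complex measure. Put $\bar\nu=n\nu((0,h])$ and $\|\nu\|=n|\nu|((0,h])$. Then*

$$E_0\sup_{t\le T}\big|\nu(\mathcal Z\cap(0,t])-\bar\nu\kappa L_t\big|\le\Big(\frac{4(T+1)}\kappa+\frac2{D_1}\Big)\|\nu\|D_n .$$

*Proof.* Let $\nu'=\nu-\bar\nu\,dr$. On each cell $I=((k-1)h,kh]$ we have $\nu'(I)=0$ and $|\nu'|(I)\le2h\|\nu\|$. A cell that misses $\mathcal Z$ contributes nothing. If $I$ meets $\mathcal Z$, then $\nu'(I\cap\mathcal Z)=-\nu'(I\setminus\mathcal Z)$, and $I\setminus\mathcal Z$ lies in

$$\mathcal B=\{r:0<\operatorname{dist}(r,\mathcal Z)\le h\}.$$

Allowing for one incomplete cell, the supremum is at most $|\nu'|(\mathcal B\cap(0,T])+2h\|\nu\|$. By (5), for every $r>0$,

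$$P_0(r\in\mathcal B)\le\kappa^{-1}N\big(\mathrm{Leb}\{v\in(0,\zeta):v\wedge(\zeta-v)\le h\}\big)\le2D_n/\kappa .$$

Integrate this against $|\nu'|$, whose mass on $(0,T]$ is at most $2(T+1)\|\nu\|$. ∎

Taking $\nu=h\sum_k\delta_{kh}$ gives, locally uniformly in $\kappa>0$,

$$E_0\sup_{t\le T}|O^n_t-\kappa L_t|=O(D_n). \tag{7}$$

Now let $F_n(r,e)$ be real, measurable and $h$-periodic in $r$, with

$$D_n\,N_n(|F_n|)\to0. \tag{8}$$

Put $Y^n_t=\sum_{\gamma\le t}F_n(\gamma,e^\gamma)$ and $\psi_n(z)=N_n(e^{izF_n}-1)$.

**Proposition 6.** *Let $z(\cdot)=\sum_{j=1}^pz_j\mathbf 1_{(t_{j-1},t_j]}$. Assume (8), and suppose that*

*(i) $\psi_n(z_j)-iz_jb_n\to\psi(z_j)\in\mathbb C$ for each $j$, for some real numbers $b_n$;*

*(ii) $N_n(|F_n|\wedge1;\,\zeta>\eta)\to0$ for every $\eta>0$.*

*Then, with $\psi(0)=0$, for every bounded $V$,*

$$E_0\Big[Ve^{i\int z\,d(Y^n-b_nL)}\Big]\to E_0\Big[Ve^{\int\psi(z(r))\,dL_r}\Big].$$

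*Proof.* Put $T=t_p$. Let $\chi(a,e)$ be real and bounded, and vanish unless $a\le a_0$ and $\zeta>\eta$, for some $a_0,\eta>0$. The variables $V_\chi=\exp(i\sum_a\chi(a,e_a))$ span a dense subspace of $L^1$ of the point process, by uniqueness of characteristic functions. Also $E_0V_\chi=e^{C_\chi}$, where $C_\chi=\int N(e^{i\chi(a,\cdot)}-1)\,da$.

Define the predictable function

$$\Phi_n(a,e)=z(\tau_{a-})F_n(\tau_{a-},e)+\chi(a,e),$$

where the first term is $0$ if $\tau_{a-}>T$. Set

$$C_n(a)=\int_0^aN(e^{i\Phi_n(b,\cdot)}-1)\,db,\qquad \mathcal E^n_a=\exp\Big(i\sum_{b\le a}\Phi_n(b,e_b)-C_n(a)\Big).$$

The process $\mathcal E^n$ is a local martingale, being the stochastic exponential of the compensated sum of $e^{i\Phi_n}-1$. We use the identity

$$e^{i(x+y)}-1=(e^{ix}-1)+(e^{iy}-1)+(e^{ix}-1)(e^{iy}-1). \tag{9}$$

With the change of variable $r=\tau_{a-}$, it gives

$$C_n(\infty)=\int_0^TN(e^{iz(r)F_n(r,\cdot)}-1)\,dL_r+C_\chi+R_n. \tag{10}$$

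Since $dL_r\le dr/\kappa$, we have the deterministic bound

$$|R_n|\le\frac{2(T+1)}\kappa\sum_jN_n\big(|e^{iz_jF_n}-1|;\,\zeta>\eta\big),$$

which tends to $0$ by (ii). For the same reason, the real part of the integral in (10) is at least $\kappa^{-1}(T+1)\sum_j\operatorname{Re}\psi_n(z_j)$, which is bounded by (i). As $|\mathcal E^n_a|$ is nondecreasing in $a$, the processes $\mathcal E^n$ are uniformly bounded. Hence $E_0\mathcal E^n_\infty=1$.

Apply Lemma 5 to $\nu(dr)=N(e^{iz_jF_n(r,\cdot)}-1)\,dr$, for which $\|\nu\|\le|z_j|N_n(|F_n|)$. By (8), the integral in (10) equals $\int\psi_n(z(r))\,dL_r+o_P(1)$. Let

$$\Theta_n=\exp\Big(i\int z\,d(Y^n-b_nL)-\int\psi(z(r))\,dL_r\Big).$$

These variables are uniformly bounded, since $L_T\le T/\kappa$. We have shown that $\mathcal E^n_\infty-\Theta_nV_\chi e^{-C_\chi}\to0$ in probability. Therefore $E_0[\Theta_nV_\chi]\to E_0V_\chi$.

By density, $E_0[\Theta_nV']\to E_0V'$ for every integrable $V'$. Take $V'=V\exp\int\psi(z(r))\,dL_r$. ∎

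**Proposition 7.** *Assume (8), $N_n(F_n^2)\to1$, and $N_n(F_n^2;|F_n|>\varepsilon)\to0$ for every $\varepsilon>0$. Then $Y^n-N_n(F_n)L\Rightarrow W_L$.*

*Proof.* By Taylor's formula, condition (i) holds with $b_n=N_n(F_n)$ and $\psi(z)=-z^2/2$. Condition (ii) follows from

$$N_n(|F_n|\wedge1;\zeta>\eta)\le\varepsilon N(\zeta>\eta)+N_n(|F_n|>\varepsilon).$$

So the finite-dimensional marginals converge stably.

For tightness, let $M^n_a$ be the compensated sum of $F_n(\tau_{b-},e_b)\mathbf 1_{\{\tau_{b-}\le T\}}$ over $b\le a$. By Lemma 5,

$$\langle M^n\rangle_a=\int_0^{\tau_a\wedge T}N(F_n(r,\cdot)^2)\,dL_r\to a\wedge L_T$$

uniformly in probability. Square-integrable martingales started at $0$ with C-tight predictable brackets are tight [7, Theorem VI.4.13]. The largest jump of $M^n$ tends to $0$ in probability by (6), so $(M^n)$ is C-tight.

For $t\le T$,

$$M^n_{L_t}=Y^n_t-\int_0^tN(F_n(r,\cdot))\,dL_r=Y^n_t-N_n(F_n)L_t+o_P(1),$$

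uniformly in $t$, by Lemma 5 and (8). Since $L$ is $\kappa^{-1}$-Lipschitz, these processes are C-tight. ∎

## 4. Reductions and estimates

Write $u=u_n$. For admissible $g$, we have $x\bar g(x)^2\le2\int_{x/2}^x\bar g^2\to0$ as $x\to\infty$. With (4), this gives, for compact $K'\subset J$ and $\varepsilon>0$,

$$v_n^{-1/2}\int_{K'\setminus(-\varepsilon,\varepsilon)}|f_n|\,dm\le C\sqrt u\,\bar g(\varepsilon u)\to0. \tag{11}$$

By (2) and (11), Theorems 1 and 3 do not depend on the choice of $K$.

**Reduction to compact $J$.** Take $K$ to be an interval containing the starting point. Let $X^K$ be the diffusion on $K$ with scale $s$, speed $m|_K$ and reflecting endpoints. It has the same law as $X$ until the boundary of $K$ relative to $J$ is reached.

Since $X$ is conservative, the total variation distance between the two laws on $[0,T]$ tends to $0$ as $K\uparrow J$. In testing stable convergence on $[0,T]$, we may replace $V$ by its conditional expectation given the path on $[0,T]$. Hence it suffices to prove Theorems 1(a), 3(a) and 3(b) when $J=K$ is compact.

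For compact $J$ we use the following standard facts; see [4, Ch. II], [5, §4.11] and [12, §3]. Here $T_0$ is the hitting time of $0$.

* $X$ has a positive, continuous, symmetric transition density $p(t,x,y)$ relative to $m$. The function $\int_0^\infty e^{-t}p(t,x,x)\,dt$ is bounded.
* The semigroup $Q_t$ of $X$ killed at $T_0$ has a continuous symmetric density $q$. Its Green operator $G$ has kernel
$$G(x,y)=\int_0^\infty q(t,x,y)\,dt=2\big(|s(x)|\wedge|s(y)|\big)\mathbf 1_{\{xy>0\}}.$$
* Under $N$, the excursion has finite length and is Markov with semigroup $Q_t$. Moreover $N(e\text{ hits }y)=1/(2|s(y)|)$, and $N\big(\int_0^\zeta f(e(v))\,dv\big)=m(f)$ when $f(0)=0$.

Let $U=h\sum_{k\ge1}Q_{kh}$.

**Lemma 8.** *For compact $J$ and $f\ge0$,*

$$E_xS^n_T(f)\le C_T\,m(f),\qquad Uf(x)\vee Gf(x)\le\int\big(|s(x)|+|s(y)|\big)f(y)\,m(dy).$$

*Proof.* By Chapman–Kolmogorov and Cauchy–Schwarz, $2p(t,x,y)\le p(t,x,x)+p(t,y,y)$. The function $p(t,x,x)=\|p(t/2,x,\cdot)\|^2_{L^2(m)}$ is nonincreasing in $t$. Thus

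$$h\sum_{1\le k\le nT}p(kh,x,x)\le\int_0^Tp(t,x,x)\,dt\le C_T,$$

which proves the first bound. The same argument for $q$ gives

$$h\sum_{k\ge1}q(kh,x,y)\le\tfrac12\big(G(x,x)+G(y,y)\big)=|s(x)|+|s(y)|.$$

The bound for $G$ is immediate. ∎

**Reduction to $X_0=0$.** Let $Z^n$ be the process in Theorem 1(a), 3(a) or 3(b), and suppose the assertion holds under $P_0$. For Theorem 1(a), we work along subsequences on which the bounded numbers $\Psi_n(z_j)$ converge.

Fix $x\ne0$ and $\varepsilon>0$. The process $Z^n_{\cdot\vee\varepsilon}-Z^n_\varepsilon$ is measurable for $\mathcal G_\varepsilon=\sigma(X_r:r\ge\varepsilon)$. On this σ-field, $P_x$ has density $p(\varepsilon,x,X_\varepsilon)/p(\varepsilon,0,X_\varepsilon)$ relative to $P_0$. So these increments have the asserted limit under $P_x$, for $\mathcal G_\varepsilon$-measurable $V$.

Consider the event that $|X|\ge|x|/2$ on $[0,\varepsilon]$. On it, $L_\varepsilon=O^n_\varepsilon=0$, and $\sup_{t\le\varepsilon}|Z^n_t|\to0$ in probability by Lemma 8 and (2) or (11). As $\varepsilon\downarrow0$, its $P_x$-probability tends to $1$ and $\mathcal G_\varepsilon$ increases to $\sigma(X)$. The assertion under $P_x$ follows.

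**Excursion moments.** Let $J$ be compact and $f(0)=0$. Define

$$F^f(r,e)=h\sum_{k\in\mathbb Z}f(e(kh-r)).$$

This is $h$-periodic in $r$, and $n\int_0^hF^f(r,e)\,dr=\int_0^\zeta f(e(v))\,dv$. Expand the powers of $F^f$, order the sampling times, and use the Markov property under $N$. This gives

$$N_n(F^f)=m(f),\qquad N_n\big((F^f)^2\big)=h\,m(f^2)+2m(fUf), \tag{12}$$

and, for $f\ge0$,

$$N_n\big((F^f)^3\big)\le6h^2\sum_{j,k\ge0}m\big(fQ_{jh}(fQ_{kh}f)\big)\le6\,m(f)\sup_{\{f>0\}}(hf+Uf)^2. \tag{13}$$

Only the excursion in progress at time $t$ can be incompletely sampled, so

$$\Big|S^n_t(f)-\sum_{\gamma\le t}F^f(\gamma,e^\gamma)\Big|\le\sum_{\gamma\le t<\gamma+\zeta(e^\gamma)}F^{|f|}(\gamma,e^\gamma). \tag{14}$$

**Lemma 9.** *Assume (H1).*

*(a) Let $J$ be compact and $\pm x>0$. Under $P_{x/u}$, consider $(uX_{t/u^2})_{t\ge0}$ stopped at $0$, together with its hitting time of $0$. As $u\to\infty$, this pair converges in law to the corresponding pair for $x+\sigma_\pm W$.*

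*(b) For any $J$, $N(\zeta\wedge t)\sim D\sqrt t$ as $t\downarrow0$. In particular, $D_n\sim D/\sqrt n$.*

*Proof.* (a) We use Stone's time-change argument [14]. Take $x>0$. The rescaled process has scale $s_u(y)=us(y/u)$ and speed $w(y/u)\,dy$ on the positive side. Here $s_u(y)\to s_+y$ locally uniformly, and $s_u(y)\ge cy$ for some $c>0$.

Let $\lambda^y_r$ be the jointly continuous local times of $W$, and put

$$I_u(r)=\int_{uJ\cap(0,\infty)}\lambda_r^{s_u(y)-s_u(x)}\,w(y/u)\,dy .$$

Until it reaches $0$ or the right endpoint of $uJ$, the rescaled process can be realized as $s_u^{-1}\big(s_u(x)+W_{I_u^{-1}(t)}\big)$.

Almost surely, the hitting time of $-s_u(x)$ by $W$ converges to the hitting time $\theta$ of $-s_+x$, and for large $u$ the right endpoint is not reached first. By dominated convergence and monotonicity, $I_u$ converges locally uniformly to a continuous function equal to $w_+r/s_+$ for $r\le\theta$. The stopped process and its hitting time therefore converge to those of $x+s_+^{-1}W_{s_+t/w_+}$, which has variance $\sigma_+^2t$.

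(b) First let $J$ be compact. By the Markov property under $N$,

$$N(\zeta\wedge t)=N\Big(\int_0^\zeta\mathbf 1_{\{\zeta-v\le t\}}\,dv\Big)=\int_JP_x(T_0\le t)\,w(x)\,dx .$$

The part from $|x|>R\sqrt t$ is at most $t\,N(\sup|e|\ge R\sqrt t)\le C\sqrt t/R$. By (a), the rest, divided by $\sqrt t$, tends to

$$\sum_\pm w_\pm\int_0^RP(\sigma_\pm|W_1|>y)\,dy.$$

This tends to $D$ as $R\to\infty$.

For general $J$, the excursion measures of $X$ and $X^K$ agree on excursions that avoid the relative boundary of $K$. Both give finite mass to the other excursions. So the two values of $N(\zeta\wedge t)$ differ by $O(t)$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

**Theorem 1(a).** We may take $J$ compact and $x=0$. Since $|\Psi_n(z)|\le|z|m(|f_n|)$, we may also assume that each $\Psi_n(z_j)$ converges. We apply Proposition 6 with $F_n=F^{f_n}$ and $b_n=0$.

Condition (8) holds because $N_n(|F_n|)\le m(|f_n|)$. By (2) and continuity of $s$, we have $m(|sf_n|)\to0$. Lemma 8 then gives

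$$m(|f_n|U|f_n|)\to0,\qquad m(|f_n|G|f_n|)\to0 .$$

Induction on (9) shows that, for real $a_k$,

$$\Big|e^{i\sum a_k}-1-\sum_k(e^{ia_k}-1)\Big|\le\sum_{j<k}|a_j||a_k| .$$

Take $a_k=zhf_n(e(kh-r))$ and integrate against $N_n$. We obtain

$$|\psi_n(z)-\Psi_n(z)|\le z^2m(|f_n|U|f_n|)\to0,$$

which gives condition (i). Next, by Cauchy–Schwarz,

$$N_n(F^{|f_n|};\zeta>\eta)=N\Big(\int_0^\zeta|f_n(e(v))|\,dv;\ \zeta>\eta\Big)\le\big(2m(|f_n|G|f_n|)\,N(\zeta>\eta)\big)^{1/2}\to0. \tag{15}$$

This gives condition (ii). So the assertion holds with $Y^n$ in place of $S^n$.

For fixed $t$, the right side of (14) involves at most one excursion, which does not depend on $n$. The probability that it exists and has length at most $\eta$ tends to $0$ with $\eta$. By (6) and (15), the contribution of excursions longer than $\eta$ tends to $0$ in probability. Hence $S^n_t-Y^n_t\to0$ in probability.

**Theorem 1(b).** If $\Psi_n(z)\to icz$, take $V=e^{-iczL_t}$ in (a). This gives $E_xe^{iz(S^n_t-cL_t)}\to1$ for every $z$, as required.

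Conversely, assume $S^n_t\to cL_t$ for all $t$, and let $\psi$ be a limit point of $\Psi_n(z)$. By (a), $e^{(\psi-icz)L_t}=1$ almost surely for each $t$. The process $L$ is continuous, starts at $0$, and is nonconstant with positive probability. So $\psi=icz$.

**Theorem 1(c).** Let $c_n=\int_Kf_n\,dm$. Sufficiency follows from

$$|\Psi_n(z)-izc_n|\le\tfrac12z^2\varepsilon c_n+2|z|\int_Kf_n\mathbf 1_{\{f_n>\varepsilon n\}}\,dm .$$

Necessity follows from

$$c_n-\operatorname{Im}\Psi_n(1)\ge\inf_{y>\varepsilon}\Big(1-\frac{\sin y}y\Big)\int_Kf_n\mathbf 1_{\{f_n>\varepsilon n\}}\,dm .$$

The convergence is locally uniform because $S^n$ is nondecreasing and $L$ is continuous. ∎

**Corollary 2.** Condition (2) holds, and

$$\Psi_n(z)=\frac nu\int_{uK}\big(e^{izug(x)/n}-1\big)\,w(x/u)\,dx .$$

The integrand, including the factor $n/u$, is bounded by $C\min(|zg(x)|,2n/u)$. By dominated convergence, the limit in the three cases is $izc(g)$, the exponent in (b), and $0$. Apply Theorem 1. For local uniformity in (a) and (c), treat the positive and negative parts of $g$ separately.

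The last assertion follows from Theorem 1(b) along subsequences. Indeed, when $c(g)\ne0$, the exponent in (b) has negative real part for some $z$. ∎

## 6. Proof of Theorem 3

For (a) and (b), take $J=K$ compact and $X_0=0$. Extend $w$ by $0$ outside $J$. Put $\rho_n=u/n+1/u$. Then $v_n\asymp\rho_n$, $\rho_n\to0$ and $\rho_n\ge2/\sqrt n$.

### Part (a)

We apply Proposition 7 to $F_n=v_n^{-1/2}F^{f_n}$. Condition (8) holds because

$$D_nN_n(|F_n|)\le CD_n\rho_n^{-1/2}=O(n^{-1/4}).$$

**Step 1: the variance.** We use a spectral representation of the kind familiar for reversible Markov chains [9]. The semigroup $Q_t$ is symmetric, so there is a finite measure $\mu_n$ on $[0,\infty)$ with

$$\begin{aligned}\int e^{-\lambda t}\mu_n(d\lambda)&=u^{-1}m(f_nQ_{t/u^2}f_n)\\&=\int g(x)\,E_{x/u}\big[g(uX_{t/u^2});\,t<u^2T_0\big]\,w(x/u)\,dx .\end{aligned}$$

For $g\in C_c(\mathbb R\setminus\{0\})$, Lemma 9(a) shows that this converges to the same expression for killed Brownian motion. By the sine transform, that limit is

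$$\sum_\pm\frac{2w_\pm}\pi\int_0^\infty\hat g_\pm(\xi)^2e^{-\sigma_\pm^2\xi^2t/2}\,d\xi=:\int e^{-\lambda t}\mu(d\lambda).$$

All these quadratic forms are bounded by $C\|g\|_2^2$. So the convergence extends to every $g\in L^2$, for every $t\ge0$. Thus $\mu_n\to\mu$ weakly. Since $\mu$ has no atoms, the distribution functions converge uniformly.

Put $a_n=u^2/(2n)$. By (12), (3), and $1+2\sum_{k\ge1}e^{-2kx}=\coth x$,

$$N_n\big((F^{f_n})^2\big)=\frac un\int\coth(a_n\lambda)\,\mu_n(d\lambda),\qquad v_n=\frac un\int\coth(a_n\lambda)\,\mu(d\lambda).$$

Write $\coth x=1/x+\phi(x)$, where $\phi$ increases from $0$ to $1$. Integration by parts gives $\int\phi(a_n\lambda)\,d(\mu_n-\mu)\to0$, whatever the sequence $a_n$. So the terms in $\phi$ differ by $o(u/n)$.

The terms in $1/x$ equal $2m(f_nGf_n)$ and $B/u$ respectively. Moreover,

$$2u\,m(f_nGf_n)=4\iint_{xy>0}g(x)g(y)\,w(\tfrac xu)w(\tfrac yu)\;u\big(|s(\tfrac xu)|\wedge|s(\tfrac yu)|\big)\,dx\,dy\to B .$$

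Dominated convergence applies here because $|s(x)|\le C|x|$ on $J$ and

$$\iint|g(x)g(y)|\,(|x|\wedge|y|)\,dx\,dy=\int_0^\infty\bar g^2<\infty.$$

Hence $N_n((F^{f_n})^2)=v_n+o(\rho_n)$, so $N_n(F_n^2)\to1$.

**Step 2: the Lindeberg condition.** We prove it for $\bar F_n=v_n^{-1/2}F^{|f_n|}\ge|F_n|$. Split

$$|g|=g_1+g_2,\qquad g_1=|g|\,\mathbf 1_{\{|x|\le R,\ |g|\le R\}}.$$

Correspondingly, write $|f_n|=f_{n,1}+f_{n,2}$ and $\bar F_n=F_{n,1}+F_{n,2}$.

Where $f_{n,1}>0$, Lemma 8 gives $hf_{n,1}+Uf_{n,1}\le C_R\rho_n$. By (13),

$$N_n(F_{n,1}^3)\le C_R\rho_n^{1/2}\to0 .$$

The representation in Step 1 and $\coth x\le1+1/x$ give

$$N_n(F_{n,2}^2)\le\frac{h\,m(f_{n,2}^2)+2m(f_{n,2}Gf_{n,2})}{v_n}\le C\big(\|g_2\|_2^2+\|\bar g_2\|_2^2\big).$$

The constant does not depend on $n$ or $R$, and the right side tends to $0$ as $R\to\infty$. For $a,b\ge0$ we have $(a+b)^2\mathbf 1_{\{a+b>\varepsilon\}}\le8a^3/\varepsilon+4b^2$. It follows that $N_n(\bar F_n^2;\bar F_n>\varepsilon)\to0$.

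**Step 3: the limit.** Proposition 7 gives $Y^n-v_n^{-1/2}c_nL\Rightarrow W_L$. By (14), (6) and Step 2,

$$P_0\Big(\sup_{t\le T}|v_n^{-1/2}S^n_t-Y^n_t|>\varepsilon\Big)\le\frac{T+1}\kappa\,N_n(\bar F_n>\varepsilon)\to0 .$$

This proves the first assertion.

**Step 4: the bias.** Under (H2), for small $\varepsilon>0$, Fubini's theorem gives

$$\sqrt u\,|c_n-c(g)|\le C\sqrt u\,\bar g(\varepsilon u)+\int_0^\varepsilon|\omega(y)|\,\sqrt u\,\bar g(uy)\,dy .$$

The first term tends to $0$, as in (11). The functions $\sqrt u\,\bar g(u\,\cdot)$ are bounded in $L^2(0,\infty)$ and tend to $0$ in $L^2(\eta,\infty)$ for each $\eta>0$. They therefore tend weakly to $0$, and the second term vanishes too. Since $v_n\ge B/u$, we obtain $c_n-c(g)=o(\sqrt{v_n})$.

### Part (b)

Let $k_n(r,e)$ be the number of points of $h\mathbb Z$ in $(r,r+\zeta)$. Set

$$F_n=v_*^{-1/2}n^{3/4}(\zeta-hk_n).$$

For any bounded interval, its length differs by at most $h$ from $h$ times its number of grid points. Decomposing $(0,t]\setminus\mathcal Z$ into intervals therefore gives

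$$\big|O^n_t-\kappa L_t-v_*^{1/2}n^{-3/4}Y^n_t\big|\le3h .$$

It also gives $|F_n|\le Cn^{-1/4}$, so the Lindeberg condition holds.

For $r$ uniform on $(0,h]$, the variable $k_n-\lfloor n\zeta\rfloor$ is Bernoulli with parameter $\{n\zeta\}$. With $\varphi(x)=\{x\}(1-\{x\})\le x\wedge1$, we get

$$N_n(F_n)=0,\qquad N_n(|F_n|)\le Cn^{3/4}D_n,\qquad N_n(F_n^2)=v_*^{-1}n^{-1/2}N(\varphi(n\zeta)).$$

Condition (8) holds since $n^{3/4}D_n^2\to0$.

By Lemma 9(b) and the monotone density theorem, $N(\zeta>t)\sim D/(2\sqrt t)$. So $n^{-1/2}N(n\zeta\in dx)$ converges weakly to $\frac D4x^{-3/2}dx$ on each $[\varepsilon,\infty)$. The contribution of $x\le\varepsilon$ to the integral of $\varphi$ is at most $\sqrt n\,N(\zeta\wedge\varepsilon h)$, which tends to $D\sqrt\varepsilon$. Thus $N_n(F_n^2)\to1$, and Proposition 7 applies.

### Part (c)

Write

$$\hat\kappa_n-\kappa=\frac{c(g)(O^n_T-\kappa L_T)-\kappa(S^n_T-c(g)L_T)}{S^n_T}.$$

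By (b), the first term in the numerator is $o_P(\sqrt{v_n})$. The denominator tends to $c(g)L_T$. Now apply (a). ∎

## 7. Proof of Theorem 4

Here $J$ need not be compact. Write $\delta=\delta_n$. By definition and Lemma 9(b),

$$nD_n=\delta^{-2},\qquad D_n\asymp\delta^2,\qquad n\asymp\delta^{-4}.$$

Let $\pi_\beta(t)=P^\beta(X_t=0)$. By (5), the law of $X_t$ restricted to $J\setminus\{0\}$ is

$$R^\beta_t(dy)=\beta\int_0^t\pi_\beta(r)\,N\big(e(t-r)\in dy;\ \zeta>t-r\big)\,dr. \tag{16}$$

Taking total masses gives

$$1-\pi_\beta(t)=\beta\int_0^t\pi_\beta(r)\,N(\zeta>t-r)\,dr. \tag{17}$$

In particular, $1-\pi_\beta\le\beta D_n$ on $[0,h]$.

Call step $k$ a *hidden visit* if $X_{(k-1)h}\ne0$, $X_{kh}\ne0$, and $X$ hits $0$ in between. This requires $(k-1)h\in\mathcal B$, which has probability at most $2\beta D_n$ by the proof of Lemma 5. By the strong Markov property at the next zero and (17), a hidden visit has probability at most $2\beta^2D_n^2$. So the number $H_n$ of hidden visits with $k\le nT$ satisfies

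$$E^\beta H_n\le2\beta^2TnD_n^2=O(1). \tag{18}$$

For sticky Brownian motion, tightness of this count is known; see [3].

### Part (a)

Take $F_n(r,e)=\delta\,\mathbf 1\{(r,r+\zeta)\cap h\mathbb Z\ne\emptyset\}$. Then

$$N_n(F_n)=\delta nD_n=\delta^{-1},\qquad N_n(F_n^2)=1,\qquad 0\le F_n\le\delta .$$

Since $D_n/\delta\to0$, Proposition 7 gives $Y^n-\delta^{-1}L\Rightarrow W_L$.

Associate to each counted excursion its first grid point. These points are exactly the right endpoints of the steps that are departures from $0$ or hidden visits. Allowing for the excursion in progress,

$$\sup_{t\le T}|Y^n_t-\delta^{-1}\Lambda^n_t|\le\delta(H_n+1).$$

This tends to $0$ in probability by (18).

### Part (b)

By (7), $\Gamma_n-L_T=O_P(\delta^2)$. With (a), this gives the stated limit of $(\Delta_n,\Gamma_n)$.

Write $\vartheta=\vartheta_n$ and $\beta'=\beta(1+\vartheta\delta)$. Subtracting the two equations (17) gives

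$$\pi_{\beta'}(t)-\pi_\beta(t)=-\int_0^t\Big[(\beta'-\beta)\pi_\beta(r)+\beta'\big(\pi_{\beta'}(r)-\pi_\beta(r)\big)\Big]N(\zeta>t-r)\,dr .$$

Hence, for large $n$,

$$\sup_{t\le h}|\pi_{\beta'}(t)-\pi_\beta(t)|\le\frac{|\beta'-\beta|D_n}{1-\beta'D_n}=O(\delta^3).$$

Substituting this back yields $\pi_{\beta'}(h)-\pi_\beta(h)=-\beta\vartheta\delta D_n+O(\delta^5)$.

The one-step kernel from $0$ is $\pi_\beta(h)\delta_0+R^\beta_h$, where $\delta_0$ is the Dirac mass. From $x\ne0$ it is

$$Q_h(x,dy)+\int_0^hP_x(T_0\in dr)\big[\pi_\beta(h-r)\,\delta_0(dy)+R^\beta_{h-r}(dy)\big].$$

Neither $Q_h$ nor the law of $T_0$ depends on $\beta$. By (16), $dR^{\beta'}_t/dR^\beta_t=(1+\vartheta\delta)(1+O(\delta^3))$ uniformly for $t\le h$. So the kernels for $\beta'$ and $\beta$ are equivalent, and the logarithm of their ratio is as follows, with uniform errors.

| Transition ($x,y\neq0$) | Log-ratio |
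|---|---|
| $0\to0$ | $-\beta\vartheta\delta D_n+O(\delta^5)$ |
| $0\to y$ | $\log(1+\vartheta\delta)+O(\delta^3)$ |
| $x\to0$ | $O(\delta^3)$ |
| $x\to y$ | $O(\delta)\,\alpha_n(x,y)$ |

In the last line, $\alpha_n(x,\cdot)$ is the density of the $R^\beta$-part of the kernel relative to the whole kernel. It is the conditional probability of a hidden visit given the two endpoints. By (18), these transitions contribute $O_P(\delta)$ in total.

The number of transitions $0\to y$ is $\delta^{-2}\Lambda^n_T=O_P(\delta^{-2})$. The number of transitions $x\to0$ differs from it by at most one. The number of transitions $0\to0$ is therefore $nO^n_T+O_P(\delta^{-2})$. Summing,

$$\log\ell_n(\vartheta)=-\vartheta\delta^{-1}\Gamma_n+\delta^{-2}\Lambda^n_T\big(\vartheta\delta-\tfrac12\vartheta^2\delta^2\big)+O_P(\delta).$$

Since $\Lambda^n_T-\Gamma_n=\delta\Delta_n$, this is the claimed expansion.

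### Part (c)

We adapt the Bayesian argument of Hájek and Le Cam to the random target $L_T$. Write $P_{n,\vartheta}=P^{\beta(1+\vartheta\delta)}$ and $(\Delta,\Gamma)=(W_{L_T},L_T)$. Expectations are under $P^\beta$. We have $\Gamma>0$ almost surely and $E[e^{\vartheta\Delta-\vartheta^2\Gamma/2}\mid\Gamma]=1$.

By (7), uniformly for bounded $\vartheta$,

$$L_T=(1+\vartheta\delta)\Gamma_n+o(\delta)\quad\text{in }P_{n,\vartheta}\text{-probability}. \tag{19}$$

Fix $y'>y$ and define the observable event

$$\mathcal A_n(\vartheta)=\big\{|\delta^{-1}(\hat L_n-\Gamma_n)-\vartheta\Gamma_n|\le y'\big\}.$$

Let $\chi:\mathbb R\to[0,1]$ be continuous with compact support, and put $\tilde\ell_n(\vartheta)=\chi(\Delta_n)e^{\vartheta\Delta_n-\vartheta^2\Gamma_n/2}$. By (19),

$$P_{n,\vartheta}\big(|\hat L_n-L_T|\le y\delta\big)\le E\big[\mathbf 1_{\mathcal A_n(\vartheta)}\tilde\ell_n(\vartheta)\big]+\Big(1-E\big[\ell_n(\vartheta)\wedge\tilde\ell_n(\vartheta)\big]\Big)+o(1). \tag{20}$$

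By (b), the term in parentheses tends to $1-E[\chi(\Delta)e^{\vartheta\Delta-\vartheta^2\Gamma/2}]$. This limit decreases to $0$ as $\chi\uparrow1$.

Let $\varpi$ be the centred normal law with variance $R^2$. Given the observations, $\tilde\ell_n(\vartheta)\varpi(d\vartheta)$ is a multiple of a normal law with variance $(\Gamma_n+R^{-2})^{-1}$. The set of $\vartheta$ for which $\mathcal A_n(\vartheta)$ holds is an interval of length $2y'/\Gamma_n$. Its mass under that normal law is at most $\Phi_R(\Gamma_n)$, where

$$\Phi_R(a)=P\big(a|W_1|\le y'\sqrt{a+R^{-2}}\,\big).$$

This includes the case $\Gamma_n=0$, since $\Phi_R(0)=1$. Consequently,

$$\limsup_n\int E\big[\mathbf 1_{\mathcal A_n(\vartheta)}\tilde\ell_n(\vartheta)\big]\varpi(d\vartheta)\le\lim_nE\Big[\Phi_R(\Gamma_n)\int\tilde\ell_n\,d\varpi\Big]\le E\,\Phi_R(\Gamma).$$

The middle limit exists because the variable is a bounded continuous function of $(\Delta_n,\Gamma_n)$.

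Integrate (20) against $\varpi$ over $[-R^2,R^2]$. Let $n\to\infty$ and then $\chi\uparrow1$. We get

$$\varpi([-R^2,R^2])\,\limsup_n\inf_{|\vartheta|\le R^2}P_{n,\vartheta}\big(|\hat L_n-L_T|\le y\delta\big)\le E\,\Phi_R(\Gamma).$$

Letting $R\to\infty$ and then $y'\downarrow y$ proves the bound.

For equality, let $\vartheta_n\to\vartheta$. By (b) and Le Cam's lemmas [15, Ch. 6], the laws of the observations are contiguous. Under $P_{n,\vartheta_n}$, the pair $(\Delta_n,\Gamma_n)$ converges to the law of $(\Delta,\Gamma)$ weighted by $e^{\vartheta\Delta-\vartheta^2\Gamma/2}$. This weighting leaves the law of $\Gamma$ unchanged, and makes $\Delta-\vartheta\Gamma$ conditionally centred normal with variance $\Gamma$. By (19),

$$\delta^{-1}(\Lambda^n_T-L_T)=\Delta_n-\vartheta_n\Gamma_n+o_P(1).$$

So this error converges in law, under $P_{n,\vartheta_n}$, to the $P^\beta$-law of $W_{L_T}$. A subsequence argument makes the convergence uniform over $|\vartheta|\le R$, which gives equality.

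### Part (d)

By Dirichlet's integral,

$$c(g)=\sum_\pm\frac{2w_\pm}\pi\int_0^\infty\frac{\hat g_\pm(\xi)}\xi\,d\xi .$$

Cauchy–Schwarz and a change of variable give

$$c(g)^2\le v_n\,\frac nu\sum_\pm\frac{2w_\pm}\pi\int_0^\infty\tanh\Big(\frac{\sigma_\pm^2\xi^2u^2}{4n}\Big)\frac{d\xi}{\xi^2}=v_n\,e_*D\sqrt n .$$

To see that $e_*<1$, use $\int_0^\infty(1-e^{-\xi^2/2})\xi^{-2}\,d\xi=\sqrt{\pi/2}$ and the identity

$$\tanh(\xi^2/4)=(1-e^{-\xi^2/2})-e^{-\xi^2/2}\tanh(\xi^2/4). \tag{21}$$

For $u=\sqrt n$, equality holds in Cauchy–Schwarz when $\hat g_\pm(\xi)=\xi^{-1}\tanh(\sigma_\pm^2\xi^2/4)$. It remains to check that an admissible $g$ has these transforms. Apply (21) at $\sigma_\pm\xi$ and divide by $\xi$. The first term is the sine transform of $x\mapsto P(\sigma_\pm|W_1|>x)$. The second is an odd Schwartz function, hence the sine transform of one. So $g$ is bounded and rapidly decreasing. Set $g(0)=0$ and divide by $c(g)>0$. ∎

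## References

1. A. Anagnostakis, Functional convergence to the local time of a sticky diffusion, *Electron. J. Probab.* 28 (2023), 1–26. arXiv:2202.03698.
2. A. Anagnostakis and S. Mazzonetto, Sticky-threshold diffusions, local time approximation and parameter estimation, arXiv:2403.08754.
3. A. Anagnostakis and S. Mazzonetto, On the number of crossings and bouncings of a diffusion at a sticky threshold, arXiv:2411.08846.
4. A. N. Borodin and P. Salminen, *Handbook of Brownian Motion: Facts and Formulae*, 2nd ed., Birkhäuser, 2002.
5. K. Itô and H. P. McKean, *Diffusion Processes and their Sample Paths*, Springer, 1965.
6. J. Jacod, Rates of convergence to the local time of a diffusion, *Ann. Inst. H. Poincaré Probab. Statist.* 34 (1998), 505–544.
7. J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
8. P. Jeganathan, On the asymptotic theory of estimation when the limit of the log-likelihood ratios is mixed normal, *Sankhyā A* 44 (1982), 173–212.
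9. C. Kipnis and S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, *Comm. Math. Phys.* 104 (1986), 1–19.
10. A. Lejay, E. Mordecki and S. Torres, Two consistent estimators for the skew Brownian motion, *ESAIM Probab. Stat.* 23 (2019).
11. S. Mazzonetto, Rates of convergence to the local time of oscillating and skew Brownian motions, arXiv:1912.04858.
12. J. Pitman and M. Yor, A decomposition of Bessel bridges, *Z. Wahrsch. Verw. Gebiete* 59 (1982), 425–457.
13. L. C. G. Rogers and D. Williams, *Diffusions, Markov Processes and Martingales*, Vol. 2, Cambridge University Press, 2000.
14. C. Stone, Limit theorems for random walks, birth and death processes, and diffusion processes, *Illinois J. Math.* 7 (1963), 638–660.
15. A. W. van der Vaart, *Asymptotic Statistics*, Cambridge University Press, 1998.
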